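\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}

\title{Undecidability of exponential stability for linear equations in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Exponential dichotomy, evolution semigroup, Floquet theory, hyperbolic system, delay equation, undecidability}

\begin{document}

\begin{abstract}
We prove that no algorithm decides exponential stability, or exponential dichotomy, for linear hyperbolic systems on an interval that are given by four rational matrices and depend on time through the single term $\sin2\pi t$. The same is true for a scalar periodic delay equation with a positive analytic kernel, and for autonomous first order systems with constant rational coefficients on a square. In particular, invertibility of the generator of the evolution semigroup is undecidable for these equations.
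\end{abstract}

\maketitle

\section{Introduction}

Take a linear equation $y'=Ay$ in a Banach space $E$. If $A$ is a matrix with rational entries, one decides in two steps whether the solutions decay exponentially. Lyapunov's theorem reduces the question to the inequality $\operatorname{Re}\sigma(A)<0$, and the Routh--Hurwitz test settles this inequality by finitely many arithmetic operations.

For unbounded $A$ the first step can fail. Latushkin and Montgomery-Smith \cite{LM} found a substitute for it, which also covers the equation $y'=A(t)y$. They use the propagator $U(t,s)$ to form the evolution semigroup
\begin{equation}\label{evo}
(e^{tD}f)(\tau)=U(\tau,\tau-t)f(\tau-t),\qquad f\in L_p(\mathbb R;E),
\end{equation}
and prove for separable $E$ that exponential dichotomy (spectral hyperbolicity, in their terms) is equivalent to $0\in\rho(D)$. Their aim was a criterion that can be applied without solving the equation. This raises the question of the second step. If an equation is written down with finitely many rational numbers, is there a finite procedure that tells whether $0\in\rho(D)$?

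In this article we show that there is none, even when the coefficients are periodic and Floquet theory is available. Our main example is the hyperbolic system
\begin{equation}\label{hyp}
u_t+\Lambda u_x=(B+C\sin2\pi t)\,u,\quad 0<x<1,\qquad u(t,0)=R\,u(t,1).
\end{equation}
Here $\Lambda,B,C,R$ are constant rational matrices, $\Lambda$ and $C$ are diagonal, and $\Lambda>0$. We also treat the scalar delay equation
\begin{equation}\label{del}
\frac1{2\pi}\,y'(t)+y(t)=\int_{t-1}^{t}K(t,s)\,y(s)\,ds,
\end{equation}
where $K$ is a positive rational function of the sines and cosines of $2\pi t$ and $2\pi s$. Finally, we treat the autonomous system with constant rational coefficients
\begin{equation}\label{sq}
\begin{gathered}
f_t+f_z+\Lambda f_x=Bf,\qquad 0<x,z<1,\\
f(t,0,z)=R\,f(t,1,z),\qquad f(t,x,0)=J\,f(t,x,1).
\end{gathered}
\end{equation}
\emph{For each of these three classes, exponential stability and exponential dichotomy are undecidable.} In \eqref{hyp} and \eqref{sq} this is so for matrices of one fixed size. The cause is not a failure of the spectral mapping theorem. Each equation that we construct is either exponentially stable or has a nonzero periodic (respectively, stationary) solution, and no algorithm can tell which.

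We proceed as follows. We first let a program act on Fourier modes, so that the number held by the program is a frequency. A mode that reaches a terminal state is returned to the mean with a negative sign. This gives the result for a bounded generator, and then for \eqref{del}. Next we build the same mechanism from transport equations. Two waves with different speeds, coupled by a periodic coefficient, multiply a frequency by the ratio of their speeds and annihilate all frequencies for which the product is not an integer. This proves the result for \eqref{hyp}. Last, we obtain \eqref{sq} by regarding it as the evolution semigroup of a periodic system.

The question whether stability is algorithmically decidable goes back at least to Arnold \cite{Ar}, who asked it for equilibria of polynomial vector fields. Undecidability is known for identities between elementary functions \cite{Ri}, for power series solutions of partial differential equations \cite{DL}, and for nonlinear dynamics \cite{Mo}. It is also known for stability under arbitrary switching \cite{BT,Sw} and for the spectral gap of quantum spin systems \cite{CPW}; see \cite{Po} for a survey. The equations considered here are linear, live on a compact domain, and involve no switching. For the stability and dichotomy of hyperbolic systems see \cite{BC,KKR,NRL}, for delay equations see \cite{HV}, and for evolution semigroups see \cite{CL}. Our model of computation is Conway's \cite{C1,C2}. The idea of turning a Collatz-type iteration into a linear operator on Fourier or Taylor coefficients is not new; see, e.g., \cite{BM}. The frequency selection used below is the phase matching familiar from parametric wave interaction.

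Our method does not settle the same question for local parabolic systems, or for finite-dimensional equations with quasi-periodic trigonometric polynomial coefficients. Nor do the results preclude approximating the growth bound numerically. What cannot be computed is its sign.

\begin{notation}
Throughout, $1\le p<\infty$. We put $e_j(t)=e^{2\pi ijt}$ and $c_j(t)=\cos2\pi jt$. By $\mathcal W$ we denote the space of real functions $f=\sum_{j\ge0}f_jc_j$ with norm $\|f\|=\sum|f_j|<\infty$, and $Mf=f_0$ is the mean of $f$. The unit circle is $\mathbb T$, and $\{t\}$ is the fractional part of $t$. A \emph{rational kernel} is a quotient of two polynomials over $\mathbb Q$ in $\cos2\pi t$, $\sin2\pi t$, $\cos2\pi s$, $\sin2\pi s$ whose denominator has no real zeros.
\end{notation}

\section{Autonomous case}

A \emph{program} is a finite list of positive fractions $a_1/b_1,\dots,a_r/b_r$ in lowest terms. If a positive integer $j$ is divisible by some $b_i$, we take the first such $i$ and put $g(j)=ja_i/b_i$. Otherwise $j$ is called \emph{terminal}. The program \emph{halts at $n$} if $g^\nu(n)$ is terminal for some $\nu\ge0$, and then $\nu$ is its running time.

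Conway \cite{C1,C2} showed that such programs simulate register machines. Consequently there is a program such that the halting problem for Turing machines reduces to the set of $n\geq 2$ at which it halts. We fix this program once and for all. We may assume $a_i\ne b_i$, since a fraction $1/1$ can be replaced by a prime without affecting halting. Put $Q=\prod_i a_ib_i>1$. If $k$ is coprime to $Q$, then $kj$ is terminal exactly when $j$ is, and otherwise $g(kj)=kg(j)$.

Each theorem below provides a family of equations, computable from $n$, whose stability is equivalent to halting at $n$. Undecidability follows at once.

\begin{definition}
A bounded operator $G$ on $\mathcal W$ \emph{runs the program from $n$} if there are numbers $w_j>0$ and $v_k\ge0$, with $v_1>0$, such that:
\begin{enumerate}
\item $Gc_j=w_jc_{g(j)}$ if $j\ge1$ is not terminal;
\item $Gc_j$ is the constant function $-w_j$ if $j\geq 1$ is terminal;
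\item $G1=\sum_{\gcd(k,Q)=1}v_kc_{nk}$.
\end{enumerate}
\end{definition}

\begin{lemma}
Let $G$ run the program from $n$, and let $\|G\|\le\frac14$. Then there are $\phi\in\mathcal W$ and $\delta\ge0$ such that
\begin{equation}\label{phi}
\tfrac23\le\phi\le\tfrac43,\qquad M\phi+G\phi=\phi-\delta .
\end{equation}
If the program does not halt at $n$, then $\delta=0$. If it halts with running time $\nu$, then $0<\delta\le4^{-\nu-2}$.
\end{lemma}

\begin{proof}
Put $G_0=(I-M)G$, $\phi=\sum_{l\ge0}G_0^l1$ and $\delta=-MG\phi$. Since $\|G_0\|\le\frac14$, we have $\|\phi-1\|\le\frac13$. Also $M\phi=1$ and $G\phi=G_0\phi-\delta=\phi-1-\delta$, which gives \eqref{phi}.

As long as $g^l(n)$ is defined, $G_0^{l+1}1$ is a combination of the functions $c_{kg^l(n)}$, $\gcd(k,Q)=1$, with nonnegative coefficients, and the coefficient for $k=1$ is positive. For later $l$ it is zero. Hence $-MGG_0^{l+1}1$ vanishes unless $g^l(n)$ is terminal, in which case it lies in $(0,4^{-l-2}]$. Since $MG1=0$, summation over $l$ finishes the proof.
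\end{proof}

We start in the setting of Lyapunov's own theorem, with a bounded generator.

\begin{theorem}\label{t1}
From $n\geq 2$ one can compute a positive rational kernel $K$ such that, for the operator
\[
(Af)(t)=-f(t)+\int_0^1K(t,s)f(s)\,ds
\]
on $L_p(0,1)$, the following are equivalent:
\begin{enumerate}
\item the program halts at $n$;
\item $\{e^{tA}\}$ is exponentially stable;
\item $\sigma(e^{A})\cap\mathbb T=\varnothing$;
\item $0\in\rho(A)$;
\item $\operatorname{Ker}A=\{0\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (2)$\Rightarrow$(3)$\Rightarrow$(4)$\Rightarrow$(5) hold for every $C_0$-semigroup. For integers $d\ge1$ and $d'\ge0$, put
\[
k_{d,d'}(t,s)=2\sum_{l\ge1}2^{-ld}\cos2\pi l(d't-ds).
\]
Summing the geometric series shows that this is a rational kernel. Its integral operator sends $c_j$ to $2^{-j}c_{jd'/d}$ if $j\ge1$ and $d\mid j$, and to $0$ otherwise.

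Let $\chi_d(j)$ be the indicator of $d\mid j$. Expanding the products, we get finite sums with integer coefficients
\[
\chi_{b_i}\prod_{l<i}(1-\chi_{b_l})=\sum_{d:\ b_i\mid d}m_{i,d}\chi_d,
\qquad
\prod_{l\le r}(1-\chi_{b_l})=\sum_dm_d\chi_d .
\]
The first is the indicator of the set of $j$ to which the $i$th fraction is applied. The second is the indicator of the terminal numbers. Therefore the integral operator with the rational kernel
\[
k(t,s)=c_n(t)+\sum_{i,d}m_{i,d}\,k_{d,\,da_i/b_i}(t,s)-\sum_dm_d\,k_{d,0}(t,s)
\]
runs the program from $n$, with $w_j=2^{-j}$, and has norm $1$ on $\mathcal W$. There is an integer $\kappa\ge1$, independent of $n$, such that $|k|+\frac1{2\pi}|\partial_tk|\le\kappa n$. Put
\begin{equation}\label{eps}
\varepsilon=\frac1{4\kappa n},\qquad (Gf)(t)=\varepsilon\int_0^1k(t,s)f(s)\,ds,
\end{equation}
and $K=1+\varepsilon k$. Then $K>0$, and the Lemma applies to $G$.

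The operator $T=A+I$ is positive and $T\phi=\phi-\delta$. If the program does not halt, then $A\phi=0$ and (5) fails. If it halts, then $T\phi\le(1-\frac34\delta)\phi$ with $\delta>0$, so $T$ has spectral radius less than $1$ on $C[0,1]$. The same is true on $L_p$, because $T$ is compact and its eigenfunctions with nonzero eigenvalues are continuous. Thus $\operatorname{Re}\sigma(A)<0$, and (2) follows.
\end{proof}

For a positive rational kernel, stability holds exactly when $\max T^l1<1$ for some $l$, and these maxima are computable real numbers. So in this class the stability problem is precisely as hard as the halting problem.

\begin{remark}
The proof applies equally to the $3n+1$ map, with $1$ as the only terminal number. Take $K=1+\frac14k$, where
\[
k(t,s)=c_n(t)-c_1(s)+\sum_{l\ge1}4^{-l}\bigl(c_l(t)c_{2l}(s)+c_{6l+4}(t)c_{2l+1}(s)\bigr).
\]
The Collatz conjecture is equivalent to the exponential stability of all these equations.
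\end{remark}

Neither the integral term nor variable coefficients are needed for this phenomenon.

\begin{theorem}\label{t2}
From $n\geq 2$ one can compute rational matrices $\Lambda,B,R,J$, with $\Lambda$ diagonal and positive, such that conditions \textup{(1)--(5)} of Theorem~\ref{t1} are equivalent for the generator $A$ of \eqref{sq} on $L_p((0,1)^2;\mathbb C^m)$. The size $m$ and the matrices $B$ and $J$ do not depend on $n$.
\end{theorem}

We will derive this from the nonautonomous construction in the next section.

\section{Nonautonomous case}

An evolutionary family is \emph{exponentially stable} if $\|U(t,s)\|\le ce^{-\mu(t-s)}$ for some $c,\mu>0$ and all $t\geq s$. It is \emph{hyperbolic} if there is a bounded, strongly continuous family of projections, intertwined by $U$, such that solutions decay uniformly exponentially on their ranges and grow uniformly exponentially on their kernels. We consider the following conditions:
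\begin{enumerate}
\item[(a)] the program halts at $n$;
\item[(b)] $U$ is exponentially stable;
\item[(c)] $0\in\rho(D)$ for the semigroup \eqref{evo};
\item[(d)] $U$ is hyperbolic;
\item[(e)] there is no nonzero $1$-periodic solution.
\end{enumerate}
For separable $E$, Theorem~5 of \cite{LM} says that (c) is equivalent to spectral hyperbolicity, a property that follows from (b) and implies (d). Also (d) implies (e): a bounded solution has no growing component, so it decays. Thus (b)$\Rightarrow$(c)$\Rightarrow$(d)$\Rightarrow$(e). In each theorem it remains to prove (b) when the program halts, and to exhibit a periodic solution when it does not.

\begin{theorem}\label{t3}
From $n\geq 2$ one can compute a positive rational kernel $K$ such that \textup{(a)--(e)} are equivalent for the delay equation \eqref{del} on $E=C[-1,0]$.
\end{theorem}

\begin{proof}
Take $k$, $\varepsilon$ and $G$ from \eqref{eps}, and put $K=1+\varepsilon\bigl(k+\frac1{2\pi}\partial_tk\bigr)$. This is a positive rational kernel. The function $\phi=1+\delta+G\phi$ is smooth. Applying $1+\frac1{2\pi}\frac d{dt}$ to this identity gives
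\[
\frac1{2\pi}\phi'(t)+\phi(t)=\int_{t-1}^tK(t,s)\phi(s)\,ds+\delta .
\]
If $\delta=0$, then $\phi$ is a periodic solution. If $\delta>0$, then for small $\mu>0$ the function $\psi(t)=e^{-\mu t}\phi(t)$ satisfies
\[
\frac1{2\pi}\psi'(t)+\psi(t)\ge\int_{t-1}^tK(t,s)\psi(s)\,ds .
\]
Since $K>0$, the variation of constants formula turns \eqref{del} into an order-preserving Volterra equation. Hence a bound $|y|\le\gamma\psi$ on an interval $[s-1,s]$ persists for all later times. This is (b).
\end{proof}

We now come to the main result. System \eqref{hyp} is solved by integration along characteristics (see, e.g., \cite{BC}), and it defines an evolutionary family on $E=L_p(0,1;\mathbb C^m)$. On a time interval $[s,s+l]$, both $\sup_t\|u(t)\|$ and the $L_p$ norm of the trace $u(\cdot,1)$ are at most $c_l\|u(s)\|$, uniformly in $s$.

\begin{theorem}\label{t4}
From $n\geq 2$ one can compute rational matrices $\Lambda,B,C,R$, with $\Lambda$ and $C$ diagonal and $\Lambda>0$, such that \textup{(a)--(e)} are equivalent for \eqref{hyp}. The size $m$ and the matrices $B$ and $C$ do not depend on $n$.
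\end{theorem}

\begin{proof}
\emph{Step 1. Blocks.} A \emph{block} is a finite system of scalar equations as in \eqref{hyp}, driven by an input signal $y(t)$, with the following structure. The components are ordered, and the equation for each one involves only itself and earlier components. Its value at $x=0$ is a rational linear combination of $y(t)$ and of the values of earlier components at $x=1$. The \emph{output} is a rational linear combination of the values at $x=1$.

A component with speed $1/\tau$ crosses the interval in time $\tau$. Let $L$ be the sum of these transit times over the block. By induction on the components, once time $L$ has elapsed, the state and the output at time $t$ no longer depend on the initial data. They depend linearly on the restriction of $y$ to $[t-L,t]$, and are bounded by a constant times its supremum. We identify a block with the resulting operator from input to output. Rational linear combinations and compositions of blocks are again blocks.

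Put $h(t)=\exp(\frac1{2\pi}\cos2\pi t)$, so that $h'/h=-\sin2\pi t$ and $h(t-\frac12)=1/h(t)$. Expanding the exponential, we see that
\begin{equation}\label{h}
h=\sum_{l\in\mathbb Z}h_le_l,\qquad h_l=h_{-l}>0,\qquad\sum_lh_l\le2 .
\end{equation}
We need four kinds of blocks.

(i) For rational $\tau>0$, the equation $v_t+\tau^{-1}v_x=0$ with $v(t,0)=y(t)$ has the output
\[
(S_\tau y)(t)=y(t-\tau).
\]

(ii) Consider $v_t+2v_x=-\frac12\sin(2\pi t)\,v$ with $v(t,0)=(S_{1/2}y)(t)$. Its value at $x=1$ is $\bigl(h(t)/h(t-\frac12)\bigr)^{1/2}y(t-1)$. So its output is
\[
(Hy)(t)=h(t)\,y(t-1).
\]

(iii) Let $a\ne b$ be positive integers. Consider
\[
\begin{aligned}
v_t+a^{-1}v_x&=-\sin(2\pi t)\,v,& v(t,0)&=(Hy)(t),\\
w_t+b^{-1}w_x&=b^{-1}v,& w(t,0)&=0 .
\end{aligned}
\]
Then $v(t,x)=h(t)\,y(t-1-ax)$, and the output $w(t,1)$ equals
\[
(F_{a,b}\,y)(t)=\int_0^1h(t-b+bx)\,y\bigl(t-1-b+(b-a)x\bigr)\,dx .
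\]
In particular,
\[
F_{a,b}\,e_j=\sum_lh_l\,e_{l+j}\int_0^1e^{2\pi i(lb+j(b-a))x}\,dx .
\]
The last integral vanishes unless $(l+j)b=ja$. Consequently, for $j\geq 0$,
\begin{equation}\label{F}
F_{a,b}\,c_j=
\begin{cases}
h_{j(a-b)/b}\;c_{ja/b}&\text{if } b\mid ja,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

(iv) Let $N$ be a positive integer. In (iii), omit the term with $\sin2\pi t$, take $v(t,0)=y(t)$, and put $a=N+1$ and $b=1$. The output is
\[
(M_Ny)(t)=\frac1N\int_{t-1-N}^{t-1}y(s)\,ds .
\]
On $1$-periodic functions, $M_N=M$ and $S_1=I$.

\emph{Step 2. The program.} The block $P_d=\frac1d\sum_{l=1}^dS_{l/d}$ fixes $c_j$ if $d\mid j$ and annihilates it otherwise. Define
\[
\Pi_i=P_{b_i}\prod_{l<i}(S_1-P_{b_l}),\qquad
\Pi_*=\prod_{l\le r}(S_1-P_{b_l}),\qquad
\Pi_0=\prod_{q\mid Q,\ q\text{ prime}}(S_1-P_q).
\]
Among the $c_j$ with $j\geq 1$, the block $\Pi_i$ selects those for which the $i$th fraction is applied to $j$, the block $\Pi_*$ those with $j$ terminal, and $\Pi_0$ those with $j$ coprime to $Q$. Both $\Pi_*$ and $\Pi_0$ annihilate constants. Put
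\[
\mathcal G=\sum_{i=1}^rF_{a_i,b_i}\Pi_i(S_1-M_1)\;-\;M_1H\,\Pi_*\;+\;F_{n,1}\Pi_0HM_1 .
\]
If $j\geq 1$ is not terminal and the $i$th fraction is applied to it, then \eqref{F} gives $\mathcal Gc_j=h_{j(a_i-b_i)/b_i}c_{g(j)}$. If $j$ is terminal, then $\mathcal Gc_j=-h_j$. Finally,
\[
\mathcal G1=2\sum_{\gcd(k,Q)=1}h_k\,h_{k(n-1)}\,c_{nk}.
\]
By \eqref{h}, the operator $\mathcal G$ runs the program from $n$ and has norm at most $4$ on $\mathcal W$.

Every factor in $\mathcal G$ is causal and is bounded on $L_1(\mathbb R)$ and on $L_\infty(\mathbb R)$, uniformly in $n$. Every summand contains the factor $M_1$ or a factor $F_{a_i,b_i}$. Such a factor is an integral operator with kernel bounded by $2$, and it involves only delays of at least $1$. Hence there are positive integers $N_0$ and $\kappa$, independent of $n$, such that
\[
(\mathcal Gy)(t)=\int_{t-1-N}^{t-1}k(t,s)\,y(s)\,ds,\qquad |k|\le\kappa,\qquad N=n+N_0 .
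\]

\emph{Step 3. Closing the loop.} Put $\varepsilon=1/(16\kappa N)$, and feed the output $y$ of the block $M_N+\varepsilon\mathcal G$ back to its input. All values at $x=0$ are now rational combinations of values at $x=1$, so we have a system of the form \eqref{hyp}. The number $n$ enters only through $\varepsilon$ and the speeds $1/n$ and $1/(N+1)$. This gives the assertions about $m$, $B$ and $C$.

Let $L\geq N+1$ be the total transit time. For a solution starting at time $s$, Step~1 shows that
\begin{equation}\label{ren}
y(t)=\int_{t-1-N}^{t-1}\mathcal K(t,s')\,y(s')\,ds',\qquad\mathcal K=\frac1N+\varepsilon k>0,
\end{equation}
for $t\ge s+L$. Conversely, any solution of \eqref{ren} on $\mathbb R$, used as the input of the block, produces a solution of \eqref{hyp}. The Lemma applies to $G=\varepsilon\mathcal G$ and gives
\begin{equation}\label{sup}
\int_{t-1-N}^{t-1}\mathcal K(t,s')\,\phi(s')\,ds'=\phi(t)-\delta\le\bigl(1-\tfrac34\delta\bigr)\phi(t).
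\end{equation}

\emph{Step 4. The two cases.} Suppose that the program does not halt. Then $\delta=0$, so $y=\phi$ solves \eqref{ren} on $\mathbb R$ and produces a $1$-periodic solution of \eqref{hyp}. This solution is nonzero, since the first component of $M_N$ equals $\phi(t-(N+1)x)>0$.

Suppose that the program halts, and put $\mu=3\delta/(4(N+1))>0$. Then $e^{\mu(N+1)}(1-\frac34\delta)\le1$. The $L_1$ norm of $y$ on $[s,s+2L]$ is at most $c\|u(s)\|$. Since $\mathcal K$ is bounded, \eqref{ren} yields
\begin{equation}\label{dec}
|y(t)|\le c'\|u(s)\|\,e^{-\mu(t-s)}\phi(t)
\end{equation}
for $s+L\le t\le s+2L$, with $c'$ independent of $s$. By \eqref{ren}, \eqref{sup} and the choice of $\mu$, inequality \eqref{dec} extends successively to each later interval of length $1$, with the same $c'$. For $t\ge s+2L$, Step~1 gives $\|u(t)\|\le c''\sup_{[t-L,t]}|y|$. This proves (b).
\end{proof}

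\begin{remark}
The decay rates of the stable systems in Theorem~\ref{t4} have no computable positive lower bound. Indeed, let the running time be $\nu$, and start from the state produced by the input $\phi$ on $(-\infty,0]$. Since $\phi-\delta\ge(1-\frac32\delta)\phi$, equation \eqref{ren} gives $y(t)\ge(1-\frac32\delta)^{\lceil t\rceil}\phi(t)$ for $t>0$. So the decay rate is at most $2\delta\le4^{-\nu}$. A computable lower bound on the rate would therefore bound $\nu$ and decide halting.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{t2}]
We first repeat the preceding construction for the impulsive system
\begin{equation}\label{imp}
u_t+\Lambda u_x=Bu\quad(t\notin\mathbb Z),\qquad u(t,0)=Ru(t,1),\qquad u(l+,x)=Ju(l-,x)\quad(l\in\mathbb Z).
\end{equation}
Here $J$ is diagonal with entries $0$ and $1$; that is, certain components are reset to zero at integer times. The estimates along characteristics are unchanged. We now take
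\[
h(t)=\{t\}^2-\{t\}+1=\frac56+\sum_{l\ne0}\frac{e_l(t)}{2\pi^2l^2},
\]
which satisfies \eqref{h}. Blocks (i) and (iv) stay as they are. For (ii) and (iii) we use the chain
\begin{equation}\label{chain}
(\partial_t+a^{-1}\partial_x)v_0=0,\qquad(\partial_t+a^{-1}\partial_x)v_1=v_0,\qquad(\partial_t+a^{-1}\partial_x)v_2=2v_1,
\end{equation}
in which $v_1$ and $v_2$ are reset at integer times.

Take $a=1$ and the values $y(t),0,0$ at $x=0$. A characteristic that reaches $x=1$ at a time $t\notin\mathbb Z$ was last reset at time $t-\{t\}$. So the three values at $x=1$ are $(H_ly)(t)=\{t\}^ly(t-1)$, $l=0,1,2$, and $H=H_2-H_1+H_0$ replaces block (ii).

Next take \eqref{chain} with a positive integer $a$ and the values $H_0y,H_1y,H_2y$ at $x=0$. The functions $v_l(t,x)=\{t\}^ly(t-1-ax)$ satisfy the equations, the boundary conditions and the resets. Hence
\[
v_2-v_1+v_0=h(t)\,y(t-1-ax).
\]
Using this combination in place of $v$ in the equation for $w$, we obtain block (iii). Steps 2--4 use only \eqref{h} and the formulas for the outputs of the blocks. So \eqref{imp} is exponentially stable if the program halts, and has a nonzero bounded $1$-periodic solution $u$ otherwise.

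Let $U$ be the propagator of \eqref{imp}. If $f$ solves \eqref{sq}, then for fixed $s$ the function $(\tau,x)\mapsto f(\tau-s,x,\{\tau\})$ solves \eqref{imp}. Thus the solution semigroup of \eqref{sq} is
\[
(e^{tA}f)(\cdot,z)=U(z,z-t)\,f(\cdot,\{z-t\}),
\]
the periodic version of \eqref{evo}, and $\|e^{tA}\|\le\sup_s\|U(s+t,s)\|$. If the program halts, condition (2) follows. If it does not, the nonzero function $f(x,z)=u(z,x)$ is fixed by every $e^{tA}$, so (5) fails.
\end{proof}

\end{document}
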